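# THE THEOREM OF LAPTEV AND WEIDL BY COMPLETING TWO SQUARES

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The sharp Lieb–Thirring inequality with exponent $3/2$ for matrix Schrödinger operators on the line, due to Laptev and Weidl [LW], is proved by completing two squares. The eigenvalues are treated all at once, and the eigenfunctions enter only through their orthogonality and their energies.

## I. Introduction

The purpose of this note is to reduce a theorem of Laptev and Weidl to a computation of a few lines. Consider the operator
$$
H=-\frac{d^2}{dx^2}\otimes I+V(x) \tag{1}
$$
in $L^2(\mathbb R;\mathbb C^N)$, where $V(x)$ is a Hermitian $N\times N$ matrix with square integrable entries. No condition is imposed on the sign, smoothness or support of $V$. As usual, $H$ is self-adjoint on the Sobolev space $W^{2,2}$. We write $-\lambda_1,-\lambda_2,\dots$ for its negative eigenvalues, repeated according to multiplicity; there may be infinitely many. Integrals without limits extend over $\mathbb R$.

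**Theorem 1** (Laptev–Weidl)

*For every such potential,*
$$
\sum_j\lambda_j^{3/2}\le\frac3{16}\int \operatorname{Tr}\big(V(x)^2\big)\,dx . \tag{2}
$$

The constant cannot be lowered, as the example at the end of Section II shows. For $N=1$, Lieb and Thirring [LT] read off (2) from the trace identities associated with the Korteweg–de Vries equation. The extension to all $N$ makes possible the induction on the dimension in [LW]. Together with [AL], that induction gives the sharp Lieb–Thirring constants for all exponents $\gamma\ge 3/2$ in all dimensions.

We know of three earlier routes to (2). Laptev and Weidl develop scattering theory for matrix potentials and derive a trace identity. Benguria and Loss [BL1] avoid scattering theory and remove the eigenvalues successively by commutation. For this they show that a matrix solution at the ground state energy is everywhere invertible, determine the asymptotics of the associated Riccati equation, and cut off the new potential after each step, keeping track of the errors. Finally, (2) is the limit as $\gamma\uparrow3/2$ of the sharp inequalities for $1/2<\gamma<3/2$ in a recent preprint of OpenAI [O2], which extends the scalar result [O1]. That work rests on a trace inequality for integrated resolvents and a topological continuation argument. The proof below needs none of these tools. It uses the product rule and the cyclicity of the trace, and involves no induction or approximation.

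The main device is taken from Read and Schulz [RS], whose proof of the sharp inequality for $\gamma=1$ is the work closest to ours. They form the matrix of partial overlap integrals of an orthonormal family, the *cumulative mass matrix*, and use it to complete a square up to a total derivative. This extends an argument for one function in [BL2]. Their square leaves a cubic remainder whose sign has to be established separately. A path of matrices joining $\operatorname{diag}(\sqrt{\lambda_j})$ to its negative, which also occurs below, is central to [O1] and [O2], where it is produced by the continuation argument.

What we add is the observation that both difficulties disappear for $\gamma=3/2$ if the $j$-th eigenfunction is given the mass $\sqrt{\lambda_j}$. The path is then an affine function of the cumulative mass matrix, and the cubic term is an exact derivative. The normalization and the squares are suggested by the classical formulas for reflectionless potentials [KM], [GGKM], in particular $V=-4\sum_j\sqrt{\lambda_j}\,\psi_j^2$ with unit eigenfunctions $\psi_j$.

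The intermediate inequality, Lemma 2, is a dual form of (2) of the kind considered in [LP] and [FGL]. It may also be viewed as an explicit endpoint version of the action inequality of [O1], [O2]. Our contribution is its direct proof. Matrix Lieb–Thirring inequalities with a remainder term appear in the very recent preprint [CDL]; we have seen only excerpts of it and cannot compare the methods.

Section II shows the computation when all matrices are numbers. Section III contains the complete proof, which depends neither on Section II nor on the works cited above. We shall use the standard fact that a function in $W^{1,2}(\mathbb R)$ is locally absolutely continuous, is bounded, and tends to zero at $\pm\infty$. Identities involving derivatives hold almost everywhere.

## II. The scalar case with one eigenvalue

Take $N=1$ and a real eigenfunction $\phi$ with eigenvalue $-\lambda<0$, normalized by $\int\phi^2dx=\sqrt\lambda$. The function
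$$
b(x)=\sqrt\lambda-2\int_{-\infty}^x\phi(y)^2\,dy
$$
decreases from $\sqrt\lambda$ to $-\sqrt\lambda$. Since $b'=-2\phi^2$,
$$
(\phi'-\phi b)^2=(\phi')^2-2\phi^4-\Big(\phi^2b+\frac16b^3\Big)' . \tag{3}
$$
Integration gives
$$
2\int\phi^4dx\le\int(\phi')^2dx+\frac13\lambda^{3/2},
$$
which is a form of an inequality of Sz.-Nagy [N]. On the other hand, the eigenvalue equation gives $\int\big((\phi')^2+V\phi^2\big)dx=-\lambda^{3/2}$. Eliminating the kinetic energy and using $(V+4\phi^2)^2\ge0$, we find
$$
\frac23\lambda^{3/2}\le-\int\big(V\phi^2+2\phi^4\big)\,dx\le\frac18\int V^2dx . \tag{4}
$$
This is (2) for one eigenvalue. ∎

Both squares vanish for $V=-2\operatorname{sech}^2x$, where $\lambda=1$, $\phi=2^{-1/2}\operatorname{sech}x$ and $b=-\tanh x$. Hence $3/16$ is optimal. It remains so among smooth, compactly supported, nonpositive potentials, as one sees by cutting off $V$ far out and keeping $\phi$ as a trial function. Multiplying by the identity matrix gives the same conclusion for every $N$.

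## III. The matrix case

For a rectangular matrix $A$ we write $|A|^2=\operatorname{Tr}(A^*A)$. Identity (3) remains true for matrices once the trace is taken, and this yields the following inequality.

**Lemma 2**

*Let $\Phi(x)$ be an $N\times L$ matrix with entries in $W^{1,2}(\mathbb R)$, and put $K=\int\Phi^*\Phi\,dx$. Then*
$$
2\int|\Phi\Phi^*|^2dx\le\int|\Phi'|^2dx+\frac13\operatorname{Tr}K^3 . \tag{5}
$$

*Proof:* Define the Hermitian $L\times L$ matrices
$$
Q(x)=\Phi(x)^*\Phi(x),\qquad B(x)=K-2\int_{-\infty}^xQ(y)\,dy . \tag{6}
$$
Since $Q'=(\Phi')^*\Phi+\Phi^*\Phi'$, expanding the square gives
$$
|\Phi'-\Phi B|^2=|\Phi'|^2-\operatorname{Tr}(Q'B)+\operatorname{Tr}(QB^2).
$$
From $B'=-2Q$ and the cyclicity of the trace we get
$$
\big(\operatorname{Tr}(QB)\big)'=\operatorname{Tr}(Q'B)-2\operatorname{Tr}Q^2,\qquad
\big(\operatorname{Tr}B^3\big)'=-6\operatorname{Tr}(QB^2),
$$
and also $\operatorname{Tr}Q^2=|\Phi\Phi^*|^2$. Therefore
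$$
|\Phi'-\Phi B|^2=|\Phi'|^2-2|\Phi\Phi^*|^2-\frac{d}{dx}\operatorname{Tr}\Big(QB+\frac16B^3\Big). \tag{7}
$$
The three squared norms are integrable, because $\Phi,\Phi'\in L^2$ and $\Phi,B$ are bounded. As $x\to\pm\infty$ we have $Q\to0$ and $B\to\mp K$. Integrating (7) thus gives
$$
0\le\int|\Phi'-\Phi B|^2dx=\int|\Phi'|^2dx-2\int|\Phi\Phi^*|^2dx+\frac13\operatorname{Tr}K^3 , \tag{8}
$$
which is (5). ∎

*Proof of Theorem 1:* It suffices to bound each finite partial sum $S=\sum_{j=1}^L\lambda_j^{3/2}$. Choose mutually orthogonal eigenfunctions $\phi_1,\dots,\phi_L$ with
$$
H\phi_j=-\lambda_j\phi_j,\qquad\int|\phi_j|^2dx=\sqrt{\lambda_j},
$$
and let $\Phi$ be the matrix with these columns. Then $K=\operatorname{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_L})$, so $\operatorname{Tr}K^3=S$. Summing the energies $(\phi_j,H\phi_j)=-\lambda_j^{3/2}$ gives
$$
\int|\Phi'|^2dx+\int\operatorname{Tr}(V\Phi\Phi^*)\,dx=-S . \tag{9}
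$$
We eliminate $\int|\Phi'|^2dx$ between (5) and (9) and complete the second square:
$$
\frac23S\le-\int\Big(\operatorname{Tr}(V\Phi\Phi^*)+2|\Phi\Phi^*|^2\Big)dx
=\frac18\int\Big(\operatorname{Tr}(V^2)-|V+4\Phi\Phi^*|^2\Big)dx . \tag{10}
$$
Hence $S\le\frac3{16}\int\operatorname{Tr}(V^2)\,dx$. ∎

*Remark 1:* If neither square is discarded, (8) and (9) give the whole proof as one identity,
$$
\frac3{16}\int\operatorname{Tr}(V^2)\,dx-\sum_{j=1}^L\lambda_j^{3/2}
=\frac3{16}\int|V+4\Phi\Phi^*|^2dx+\frac32\int|\Phi'-\Phi B|^2dx . \tag{11}
$$
The role of the off-diagonal entries of $B$ can be seen for the scalar potential $V=-6\operatorname{sech}^2x$, whose eigenvalues are $-4$ and $-1$. With $s=\operatorname{sech}x$ and $t=\tanh x$,
$$
\Phi=\sqrt{3/2}\,\begin{pmatrix}s^2&st\end{pmatrix},\qquad
B=\begin{pmatrix}t^3-3t&s^3\\ s^3&-t^3\end{pmatrix},
$$
and both squares in (11) vanish.

*Remark 2:* The matrices $Q$ and $B$ have size $L\times L$, whatever $N$ may be. The proof therefore applies unchanged when $\mathbb C^N$ is replaced by a separable Hilbert space $\mathcal G$ and $V$ is a square integrable function with values in the self-adjoint Hilbert–Schmidt operators on $\mathcal G$. One simply regards $\Phi(x)$ as a linear map from $\mathbb C^L$ to $\mathcal G$. Thus the operator valued inequality used in higher dimensions needs no finite dimensional approximation.
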